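\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
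\newcommand{\tG}{\widetilde\Gamma}

\title[Flips of chain-order polytopes]{Flips of chain-order polytopes: sagbi bases, alternating cycles and non-normal degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We modify the monomial orders attached to marked chain-order polytopes by flipping the initial terms of a family of $2\times2$ minors. Our main result is that the Pl\"ucker coordinates of the complete flag variety remain a sagbi basis if and only if there is no alternating cycle of disjoint chains in the Gelfand--Tsetlin poset. The resulting toric ring is always Gorenstein, and it is normal if and only if there is no closed alternating walk. The difference between the two conditions gives toric degenerations of Grassmannians with arbitrarily many branches along a divisor. It also gives PBW-monomial bases that have the Minkowski sum property but are not parametrized by the integer points of polytopes.
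\end{abstract}

\maketitle

\section*{Introduction}

A monomial order on the entries of a generic matrix selects one term in every minor. When the Pl\"ucker coordinates are a sagbi basis, the selected terms define a toric degeneration of the flag variety. The Gelfand--Tsetlin degeneration (\cite{GL,KM}) and the FFLV degeneration (\cite{FFFM}) arise in this way, but some orders fail already for $\Gr(3,6)$, see~\cite{SS}. The basic open problem is to decide which orders work and what the resulting toric varieties look like. It is often stated in terms of the coherent matching fields of~\cite{SZ}, see~\cite{MS,CMZ}.

Several families of good orders are known. Makhlin~\cite{M} uses pipe dreams to attach one to every marked chain-order polytope (MCOP) of the Gelfand--Tsetlin poset, realizing the degenerations found by Fujita~\cite{Fu} in Pl\"ucker coordinates. The papers~\cite{CHM,CMZ,Ko} obtain good orders by combinatorial mutations of polytopes. These methods compare the numbers of integer points in polytopes, so they are suited to normal toric rings. However, Bruns and Conca~\cite{BC} found by a random computer search an order for $\Gr(3,9)$ for which the minors are a sagbi basis and the initial algebra is not normal.

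In this paper we decide both the sagbi property and normality for a class of orders that contains those of~\cite{M}. Let $P$ be the Gelfand--Tsetlin poset and let $C\subset P$ be the chain part of an MCOP. A \emph{square} is a subset $\{i,i+1\}\times\{j,j+1\}$ of $P$. To a suitably separated family $\cS$ of squares in $C$ we attach an order $<_\cS$ which reverses the initial term of one $2\times 2$ minor for each square. A saturated chain \emph{crosses} a square if it contains both its least and its greatest element, and \emph{grazes} it if it passes through it and contains neither. A \emph{closed alternating walk} is a cyclic sequence $s_1,K_1,\dots,s_r,K_r$ of squares in $\cS$ and saturated chains in $C$ in which consecutive squares are distinct and each square is crossed by one of the two adjacent chains and grazed by the other. It is an \emph{alternating cycle} if all squares are distinct and the chains are pairwise disjoint.

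\begin{customthm}{A}[cf.\ Theorems~\ref{sagbimain}, \ref{gorenstein} and~\ref{normal}]
The Pl\"ucker coordinates of the complete flag variety form a sagbi basis for $<_\cS$ if and only if there is no alternating cycle. In this case the initial algebra is Gorenstein, and it is normal if and only if there is no closed alternating walk.
\end{customthm}

Thus a single flip is always harmless, while the effect of several flips depends on how they are linked inside $C$, however far apart they lie. If all chains between two squares are forced through one element, then there can be closed walks without cycles. This explains one way in which normality fails, and it shows that the failure is unbounded.

\begin{customthm}{B}[cf.\ Theorem~\ref{branches}]
Let $r\ge2$ and $\min(k,n-k)\ge 2r+1$. There is a monomial order for which the maximal minors are a sagbi basis and the resulting toric degeneration of $\Gr(k,n)$ has $2^{r-1}$ branches along a divisor. The transversal singularity is the curve $u_1^2=\dots=u_r^2$.
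\end{customthm}

The polytopes of these degenerations cannot be reached from the Gelfand--Tsetlin polytope by mutations, and their toric ideals have no quadratic Gr\"obner basis. The link with representation theory found in~\cite{M} nevertheless survives.

\begin{customthm}{C}[cf.\ Theorem~\ref{bases}]
Every $\cS$ without alternating cycles provides sets $E_\la\subset\bZ_{\ge0}^P$ with $E_\la+E_\mu=E_{\la+\mu}$ such that the PBW monomials with exponents in $E_\la$ give a basis in the irreducible $\mathfrak{sl}_n$-module $V_\la$. All $E_\la$ are sets of integer points of polytopes if and only if there is no closed alternating walk.
\end{customthm}

Our method is to treat all flips at once instead of crossing walls one at a time as in~\cite{EH}. The flipped and the original semigroups are two projections of one normal semigroup. The sagbi property then says that certain finite sets of integer points contain as many shapes of boxes as they contain points. For subsets of a cube this is the extremal property of lopsided sets (\cite{L,BR,BCDK}). We verify it using Yeo's theorem~\cite{Y} on edge-coloured graphs. The resulting criterion is analogous to the description of toric complete intersections by mixed dominating matrices in~\cite{FS}.

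We do not solve the classification problem for arbitrary monomial orders. Also, the necessity of our conditions and the Gorenstein property are proved only for complete flags, although the degenerations themselves exist for all partial flag varieties.

\section{Preliminaries and generalities}

\subsection{Sagbi degenerations}

Let $T=\bC[z_{i,j}]_{1\le i\le n-1,\,1\le j\le n}$. For a proper nonempty $I\subset[1,n]$ let $D_I$ be the minor in rows $1,\dots,|I|$ and columns $I$. These minors generate the \emph{Pl\"ucker algebra} $R\subset T$. It is graded by integral dominant weights of $\mathfrak{sl}_n$, with $D_I$ of degree $\om_{|I|}$, and $\dim R[\la]=\dim V_\la$.

The $D_I$ are a \emph{sagbi basis} for a monomial order $<$ if their initial terms generate $\initial_<R$. Equivalently, for each $\la$ the products of the $\initial_<D_I$ include $\dim V_\la$ distinct monomials of degree $\la$. The same then holds for the subalgebra generated by minors of any prescribed sizes. Hence every partial flag variety degenerates flatly to the toric variety defined by the corresponding initial terms, see~\cite[Section 1.1]{M}. Toric varieties are not assumed to be normal.

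\subsection{Marked chain-order polytopes}

Let $Q$ be a finite poset with least element $\hat0$ and greatest element $\hat1$. Suppose that some elements, including these two, are \emph{marked}. For an order ideal $J$ let $M(J)$ consist of the marked elements of $J$ and the maximal elements of $J$. A \emph{marked chain} is a saturated chain with at least two elements whose ends are marked and whose other elements are not. We write $e_p$ for the basis vectors of $\bZ^Q$. The following is a version of Stanley's transfer map (\cite{St3,FFLP}).

\begin{lemma}\label{transfer}
\begin{enumerate}[label=(\alph*)]
\item A set $M\subset Q$ has the form $M(J)$ if and only if, whenever $p\prec q$ and $q\in M$, the element $p$ lies in $M$ exactly when it is marked.
\item A vector $x\in\bZ^Q$ is a sum of vectors $\one_{M(J)}$ with $J\neq\varnothing,Q$ if and only if $x_{\hat1}=0$, $x_p\ge0$ for all unmarked $p$ and
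\begin{equation}\label{chainineq}
\sum_{t\in K\setminus\{p,q\}}x_t\le x_p-x_q
\end{equation}
for every marked chain $K$ with least element $p$ and greatest element $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions are clearly necessary. In (a) take for $J$ the ideal generated by $M$. In (b) put $f(p)=x_p$ for marked $p$, and $f(p)=x_p+\max f(q)$ for unmarked $p$, where $q$ ranges over the elements covering $p$. The inequalities say that $f$ reverses the order. The ideals $\{p:f(p)\ge t\}$ with $1\le t\le x_{\hat0}$ give the required sum.
\end{proof}

The \emph{Gelfand--Tsetlin poset} $P$ consists of the pairs $(i,j)$ with $1\le i\le j\le n$, ordered componentwise. We call $i$ the row, $j$ the column and $\rk(i,j)=i+j$ the rank. Fix a set $C\subset P$ containing no element $(i,i)$, and let the marked elements be those outside $C$. From now on ideals $J\subset P$ are proper and nonempty.

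Let $\Gamma\subset\bZ^P$ be the semigroup generated by the $\one_{M(J)}$. The \emph{weight} of $x\in\bZ^P$ is $\sum_i(x_{i,i}-x_{i+1,i+1})\om_i$. The set $\Gamma[\la]$ of points of weight $\la$ in $\Gamma$ is the set of integer points of an MCOP, and by~\cite[Corollary 2.5]{FFLP} and~\cite[Section 1.3]{M} one has
\begin{equation}\label{count}
|\Gamma[\la]|=\dim V_\la.
\end{equation}

\subsection{Boxes in lattice sets}

For a finite set $\Pi\subset\bZ^S$ and $\beta\in\bZ_{\ge0}^S$ let $\Pi_\beta$ be the set of $\nu$ for which the box $\{\nu'\in\bZ^S:\nu\le\nu'\le\nu+\beta\}$ lies in $\Pi$. Put $B(\Pi)=\{\beta:\Pi_\beta\ne\varnothing\}$. We call $\Pi$ \emph{extremal} if $|B(\Pi)|=|\Pi|$, and \emph{connected} if any two of its points are joined by unit steps within $\Pi$. A \emph{section} of $\Pi$ is obtained by fixing some of the coordinates. For subsets of $\{0,1\}^S$ the next lemma is well known (\cite{BR,BCDK}).

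\begin{lemma}\label{boxes}
One has $|B(\Pi)|\le|\Pi|$. If $\Pi$ is extremal, then it is connected, and all its sections and all $\Pi_\beta$ are extremal.
\end{lemma}
\begin{proof}
We induct on $|S|+|\Pi|$, the cases of empty $S$ or $\Pi$ being trivial. Choose $s\in S$ and let $\Pi'$ be the projection of $\Pi$ along $e_s$. Counting the $\beta$ with $\beta_s>0$ and with $\beta_s=0$ separately, we get
\[|B(\Pi)|\le|B(\Pi_{e_s})|+|B(\Pi')|\le|\Pi_{e_s}|+|\Pi'|\le|\Pi|.\]
If $\Pi$ is extremal, then so is $\Pi_{e_s}$, and hence every $\Pi_\beta$. Moreover, $B(\Pi)$ is the union of the sets $B$ of the connected components of $\Pi$. Each of these sets contains $0$, so there is at most one component.

Finally, split $S$ in two. Let $\Pi^y$ be the section on which the second group of coordinates equals $y$, and let $Y(\beta)=\{y:\beta\in B(\Pi^y)\}$. Then
\[|\Pi|=\sum_y|\Pi^y|\ge\sum_y|B(\Pi^y)|=\sum_\beta|Y(\beta)|\ge\sum_\beta|B(Y(\beta))|\ge|B(\Pi)|,\]
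so the sections of an extremal set are extremal.
\end{proof}

We will obtain extremal sets from systems of the following kind. There is a finite set of \emph{indices} $V\sqcup S$. An index $p\in V$ has an unknown $h_p$ and the two opposite \emph{terms} $h_p$ and $-h_p$. An index $s\in S$ has unknowns $\nu_s$ and $\beta_s\ge0$ and the two opposite terms $\nu_s+\beta_s$ and $-\nu_s$. A \emph{box system} consists of an integer upper \emph{bound} for each term and of finitely many \emph{inequalities}. Each inequality says that a sum of terms with distinct indices is at most a given integer.

The \emph{graph} of the system is the bipartite graph that joins every inequality to the indices occurring in it. Each edge is coloured by the corresponding term. A cycle or a closed walk is \emph{proper} if any two cyclically consecutive edges have different colours. Yeo's theorem~\cite{Y} states that a nonempty edge-coloured graph $G$ without proper cycles has a vertex $z$ such that no component of $G-z$ is joined to $z$ by edges of two different colours.

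\begin{lemma}\label{systems}
Let $G$ be the graph of a box system.
\begin{enumerate}[label=(\alph*)]
\item If $G$ has no proper cycle, then the number of vectors $\beta$ occurring in integer solutions equals the number of vectors $\nu$ occurring in integer solutions with $\beta=0$.
\item If $G$ has no proper closed walk and there is a real solution with $\beta=0$, then there is an integer solution with $\beta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We induct on the number of vertices; for the empty graph both numbers are~1. In either counting problem call the vectors being counted \emph{data}. Let $z$ be the vertex given by Yeo's theorem.

Suppose that $z$ is an index. Split $G-z$ into two unions of components $G_1$ and $G_2$ so that the inequalities in $G_1$ involve only the first term of $z$ and those in $G_2$ only the second. For a datum $u$ of $G_i$ let $U_i(u)$ be the largest value, within its bound, that can be substituted for the $i$th term of $z$ so that $G_i$ has a solution with datum $u$. We discard $u$ if there is no such value. By induction, the number of $u$ with $U_i(u)\ge t$ is the same in the two problems for every $t$. In both problems a pair $(u_1,u_2)$ extends to $\max(0,U_1(u_1)+U_2(u_2)+1)$ data of $G$ if $z\in S$. If $z\in V$, it is a datum exactly when $U_1(u_1)+U_2(u_2)\ge0$. So the two totals agree.

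Suppose that $z$ is an inequality. If it has no terms, it can be dropped or else makes both numbers zero. Otherwise its indices lie in distinct components, and we split $G-z$ into unions of components $G_1,\dots,G_q$ containing one of them each. For a datum $u$ of $G_i$ let $L_i(u)$ be the least value of the $i$th term of $z$ on solutions with datum $u$. The data with $L_i(u)\le t$ are those of a box system with graph $G_i$ and one tightened bound, so their number is the same in the two problems. The data of $G$ are the tuples for which $\sum_iL_i(u_i)$ does not exceed the right-hand side of $z$. Again the totals agree.

(b) We induct on the number of indices and regard inequalities with one term as bounds. Some term occurs in no remaining inequality. Otherwise we could pass from any term through an inequality to another term, replace that term by its opposite and repeat, which would produce a proper closed walk. In a real solution increase such a term to its integer bound. The opposite term decreases, so we still have a solution. Substitute this value and apply the induction hypothesis.
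\end{proof}

\section{Flipped monomial orders}

\subsection{Squares and weights}

A \emph{square} $s\subset P$ consists of four elements $a=(i,j)$, $b=(i,j+1)$, $c=(i+1,j)$ and $d=(i+1,j+1)$. We call $b$ and $c$ its \emph{middle elements}. Its \emph{neighbourhood} consists of these four elements together with
\[b^-=(i-1,j+1),\quad b^+=(i,j+2),\quad c^-=(i+1,j-1),\quad c^+=(i+2,j).\]
These letters will always refer to the square under discussion. The covering relations in a neighbourhood are as follows.
\[
\begin{tikzcd}[row sep=tiny]
b^-\arrow[rd]&&b^+\\
&b\arrow[ru]\arrow[rd]\\
a\arrow[ru]\arrow[rd]&&d\\
&c\arrow[ru]\arrow[rd]\\
c^-\arrow[ru]&&c^+
\end{tikzcd}
\]
Throughout, $\cS$ is a family of squares \emph{whose neighbourhoods are contained in $C$ and are pairwise disjoint}. For $s\in\cS$ put $\delta_s=e_b+e_c-e_a-e_d$, and for $\nu\in\bZ^\cS$ write $\nu\delta=\sum_s\nu_s\delta_s$.

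We first describe the pipe dream order of~\cite{M} by weights. For $(i,j)\in C$ put $\sigma(i,j)=j$. For marked $(i,j)$ let $\sigma(i,j)$ be the column of the next marked element in row $i$, or $n+1$ if there is none. Then $\sigma(i,\cdot)$ is a bijection from $[i,n]$ to $[i+1,n+1]$ and $\sigma(i,j)\ge j$. Define \emph{labels} $\kappa(p)\in[1,n]$ by
\[\kappa(1,j)=j,\qquad \kappa(i+1,\sigma(i,j))=\kappa(i,j)\quad\text{if }\sigma(i,j)\le n.\]
The labels in a row are distinct, and all of them occur in the previous row. For $p$ in row $i<n$ write $z_p=z_{i,\kappa(p)}$.

\begin{definition}
Let $N=4(n+1)$. For $p$ in row $i$ give $z_p$ the weight $w(p)=\sigma(p)N^{n-i}$, and give all other variables the weight $0$. Then, for every square in $\cS$ with $a$ and $b$ in row $i$, lower $w(b)$ to $w(a)+N^{n-i-1}/2$. Let $<_\cS$ be any monomial order refining these weights, with heavier monomials being greater.
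\end{definition}

For an ideal $J$ with $k$ nonempty rows let $p_i$ be the last element of $M(J)$ in row $i\le k$, and let $I(J)=\{\kappa(p_1),\dots,\kappa(p_k)\}$. Let $\nu(J)\in\{0,1\}^\cS$ indicate the squares for which both $b$ and $c$ are maximal in $J$.

\begin{proposition}\label{initialterms}
The map $J\mapsto I(J)$ is a bijection onto the proper nonempty subsets of $[1,n]$. Up to sign, $\initial_{<_\cS}D_{I(J)}$ is obtained from $z_{p_1}\cdots z_{p_k}$ by replacing $z_bz_c$ with $z_az_d$ for every $s$ with $\nu(J)_s=1$.
\end{proposition}
\begin{proof}
Let $(i,l_i)$ be the last element of $J$ in row $i$. For $i<i'\le k$ the label $\kappa(p_{i'})$ occurs in row $i+1$ in a column $j\le l_{i+1}$. Hence it occurs in row $i$ at an element $q$ with $\sigma(q)\le l_{i+1}$. On the other hand, $\sigma(p_i)>l_{i+1}$: if $p_i$ is marked, then $\sigma(p_i)>l_i$, and otherwise $p_i$ is maximal in $J$ and $\sigma(p_i)=l_i>l_{i+1}$. So the labels $\kappa(p_i)$ are distinct, and among the elements of row $i$ with labels $\kappa(p_i),\dots,\kappa(p_k)$ the element $p_i$ has the largest $\sigma$.

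We find the heaviest term of $D_{I(J)}$ row by row. The rows after row $i$ contribute a total weight in $[0,N^{n-i}/2)$. If $p$ and $q$ lie in row $i$ and $\sigma(p)>\sigma(q)$, then $w(p)-w(q)\ge N^{n-i}$ unless $(p,q)=(b,a)$ for a square in $\cS$. Suppose that the first $i-1$ rows use the matrix columns $\kappa(p_1),\dots,\kappa(p_{i-1})$. Then row $i$ must use $z_{p_i}$, except when $p_i=b$ for a square in $\cS$ and the matrix column $\kappa(a)$ is still available.

In the exceptional case row $i$ uses $z_a$ or $z_b$. We have $\kappa(a)=\kappa(c)$ and $\kappa(b)=\kappa(d)$. By the first paragraph $c\in J$, while $d\notin J$ because $b$ is maximal. So $p_{i+1}$ is either $c$ or the last marked element before $c$ in its row. Put $u=N^{n-i-1}$, so that $w(b)-w(a)=u/2$ and $w(d)-w(c)=u$. If $p_{i+1}=c$, that is, $\nu(J)_s=1$, then $z_az_d$ outweighs every other available choice in rows $i$ and $i+1$ by at least $u/2$. Otherwise $\sigma(p_{i+1})>\sigma(d)$, and the same holds for $z_bz_{p_{i+1}}$. The later rows cannot make up this difference. In both cases the first $i+1$ rows use the matrix columns $\kappa(p_1),\dots,\kappa(p_{i+1})$, and we may continue.

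For $\cS=\varnothing$ distinct ideals give distinct initial terms, so $J\mapsto I(J)$ is injective. It is bijective because there are $\binom nk$ ideals with $k$ nonempty rows.
\end{proof}

Let $\theta$ be the unimodular operator on $\bZ^P$ that keeps the coordinates in $C$ and replaces each marked coordinate $y_{i,j}$ by $\sum_{j'\ge j}y_{i,j'}$. It sends $\sum_ie_{p_i}$ to $\one_{M(J)}$ and fixes every $\delta_s$. So it identifies the semigroup generated by the initial terms with the semigroup $\Gamma_\cS\subset\bZ^P$ generated by the vectors
\[x(J)=\one_{M(J)}-\nu(J)\delta.\]
By~\eqref{count}, the $D_I$ are a sagbi basis for $<_\cS$ if and only if $|\Gamma_\cS[\la]|=|\Gamma[\la]|$ for all $\la$.

\subsection{The lifted semigroup}

Let $\tG\subset\bZ^P\times\bZ^\cS$ be generated by the pairs $(x(J),\nu(J))$. It projects onto $\Gamma_\cS$ by $(x,\nu)\mapsto x$ and onto $\Gamma$ by $(x,\nu)\mapsto x+\nu\delta$.

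A \emph{passage} through a square is a saturated chain of three elements whose second element is $b$ or $c$. The passages $a,b,d$ and $a,c,d$ are \emph{crossing}, the passages $b^-,b,b^+$ and $c^-,c,c^+$ are \emph{grazing}, and the other four are \emph{mixed}. A saturated chain \emph{crosses} or \emph{grazes} a square if it contains a passage of that type. A marked chain that meets $s\in\cS$ contains exactly one passage through it. Adding $\delta_s$ to $x$ changes the left-hand side of~\eqref{chainineq} by $1$ if $K$ grazes $s$, by $-1$ if it crosses $s$, and by $0$ otherwise.

For a marked chain $K$ let $\widehat K$ be the union of $K\cap C$ and of all squares in $\cS$ crossed by $K$.

\begin{proposition}\label{lifted}
The semigroup $\tG$ consists of the integer points $(x,\nu)$ such that
\begin{equation}\label{I1}
x_{n,n}=0,\qquad x_p\ge0\ \ (p\in C),\qquad 0\le\nu_s\le\min(x_a,x_d)\ \ (s\in\cS),
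\end{equation}
and, for every marked chain $K$ from $p$ to $q$,
\begin{equation}\label{I2}
\sum_{t\in\widehat K}x_t+\sum_{K\text{ grazes }s}\nu_s-\sum_{K\text{ crosses }s}\nu_s\le x_p-x_q.
\end{equation}
\end{proposition}
\begin{proof}
Form a poset $P^+$ by adding, for each $s\in\cS$, an unmarked element $g_s$ that covers only $a$ and is covered only by $d$. Define $x^+\in\bZ^{P^+}$ by $x^+|_P=x+\nu\delta$ and $x^+_{g_s}=x_b+x_c+\nu_s$. Assume~\eqref{I1}. Then $x^+$ is nonnegative on unmarked elements, and~\eqref{I2} is equivalent to the inequalities~\eqref{chainineq} for $x^+$. Indeed, the inequality for a chain through $a,g_s,d$ implies those in which $g_s$ is replaced by $b$ or $c$.

A generator satisfies~\eqref{I1}. Its vector $x^+$ is $\one_{M(J^+)}$, where $J^+$ consists of $J$ and of those $g_s$ for which $d\in J$ or one of $b,c$ is maximal in $J$. So it satisfies~\eqref{I2} as well.

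Conversely, let $(x,\nu)$ satisfy the inequalities. Lemma~\ref{transfer} gives $x^+=\sum_t\one_{M_t}$ with each $M_t$ of the form $M(J^+)$. We will change this decomposition, one square at a time, so that exactly $\nu_s$ of the sets contain both $b$ and $c$. The sets $M_t\cap P$ have the form $M(J_t)$ by Lemma~\ref{transfer}(a), and then $(x,\nu)=\sum_t(x(J_t),\nu(J_t))$. The exchange we use is modelled on recolouring at a two-pair in a perfect graph, see~\cite{HHM}.

Place each $g_{s'}$ at the centre of its square. Fix $s$ with $a=(i,j)$ and let $X$ be the set of $p\in P^+$ with $p\preceq a$ or $p\succeq d$. The complement of $X$ is the disjoint union of
\[U=\{(i',j'):i'\le i+\tfrac12,\ j'\ge j+\tfrac12\}\quad\text{and}\quad L=\{(i',j'):i'\ge i+\tfrac12,\ j'\le j+\tfrac12\}\setminus\{g_s\}.\]
No element of $U$ is comparable to an element of $L$, since centres in one row or one column are incomparable. Note that $b\in U$ and $c\in L$.

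Call $t$ \emph{free} if $M_t\cap X$ is the set of marked elements below $a$. By Lemma~\ref{transfer}(a), $t$ is free whenever $M_t$ contains $b$, $c$ or $g_s$. By the same lemma we may permute the sets $M_t\cap L$ arbitrarily among the free $t$. There are at least $x^+_{g_s}=x^+_b+x^+_c-\nu_s$ free indices, and $0\le\nu_s\le\min(x_b^+,x_c^+)$. So some permutation makes exactly $\nu_s$ sets contain both $b$ and $c$.

This does not change the corresponding number for any other square. Indeed, either both of its middle elements lie in the same one of $U$ and $L$, or one of them lies in $X$ and hence in no $M_t$ with free $t$.
\end{proof}

For $x\in\bZ^P$ let $\Pi(x)=\{\nu:(x,\nu)\in\tG\}$. This finite set is nonempty exactly when $x\in\Gamma_\cS$. Call $x$ \emph{reduced} if $\min(x_b,x_c)=0$ for all $s\in\cS$.

\begin{cor}\label{reduction}
For reduced $x$ and $\beta\in\bZ_{\ge0}^\cS$ one has
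\[\Pi(x)=\{\nu:x+\nu\delta\in\Gamma\}\quad\text{and}\quad\Pi(x+\beta\delta)=\Pi(x)_\beta.\]
The $D_I$ are a sagbi basis for $<_\cS$ if and only if $\Pi(x)$ is extremal for every reduced $x$. In this case every coset of $\bZ^\cS\delta$ contains equally many points of $\Gamma$ and of $\Gamma_\cS$.
\end{cor}
\begin{proof}
For reduced $x$ we have $x_b+x_c=\max(x_b,x_c)$. So~\eqref{I1} and~\eqref{I2} are equivalent to the conditions of Lemma~\ref{transfer}(b) for $x+\nu\delta$. Next, replacing $x$ by $x+\beta\delta$ has the effect of replacing $\nu_s$ by $\nu_s+\beta_s$ in the inequalities that bound $\nu_s$ from above, and leaving it unchanged in the others. The resulting inequalities say that the box from $\nu$ to $\nu+\beta$ lies in $\Pi(x)$.

Each coset contains one reduced $x$, and $x+\beta\delta\notin\Gamma_\cS$ if some $\beta_s<0$. The coset therefore contains $|\Pi(x)|$ points of $\Gamma$ and $|B(\Pi(x))|$ points of $\Gamma_\cS$, all of the same weight. It remains to apply the inequality in Lemma~\ref{boxes}.
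\end{proof}

\section{Toric degenerations}\label{toric}

\begin{definition}
A \emph{closed alternating walk} consists of squares $s_1,\dots,s_r\in\cS$ and saturated chains $K_1,\dots,K_r$ of $P$ contained in $C$, with $r\ge2$ and indices taken modulo $r$. We require that $s_i\ne s_{i+1}$ and that $s_i$ is crossed by one of $K_{i-1},K_i$ and grazed by the other. It is an \emph{alternating cycle} if the squares are distinct and the chains are pairwise disjoint.
\end{definition}

This section is devoted to the following criterion.

\begin{theorem}\label{sagbimain}
The $D_I$ form a sagbi basis of $R$ for $<_\cS$ if and only if there is no alternating cycle.
\end{theorem}

\begin{cor}
If there is no alternating cycle, then $<_\cS$ provides a toric degeneration of every variety of partial flags in $\bC^n$.
\end{cor}

\begin{example}
If the least elements of all squares in $\cS$ have the same rank, then no chain has passages through two of them, and the minors are a sagbi basis. On the other hand, let $C$ contain all off-diagonal elements, which is the FFLV case, and let $n\ge12$. Let $\cS$ consist of the squares with least elements $(2,7)$ and $(5,10)$. Both are crossed by a chain that goes from $(2,7)$ through $(2,8)$, $(3,8)$, $(3,10)$, $(5,10)$ and $(5,11)$ to $(6,11)$. Both are grazed by the chain from $(3,6)$ through $(3,7)$, $(6,7)$ and $(6,10)$ to $(7,10)$. These chains are disjoint, so the minors are not a sagbi basis.
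\end{example}

For the proof we make the inequalities~\eqref{I2} local. Define an acyclic directed graph $H$ whose \emph{nodes} are the elements of $P$ other than the middle elements of squares in $\cS$. There is an \emph{arc} $p\to q$ if $q$ covers $p$, or if $p$ and $q$ are the least and the greatest element of a passage through a square in $\cS$. Thus each square gives one crossing, two grazing and four mixed arcs, and a directed path contains at most one of these seven. For an arc $e\colon p\to q$ let $x(e)$ be the sum of $x$ over the middle elements of the passages from $p$ to $q$, plus $x_p$ if $p\in C$.

Fix $x\in\bZ^P$ which is nonnegative on $C$ and has $x_{n,n}=0$. Take an unknown $h_p$ for every unmarked node and put $h_p=x_p$ for marked $p$. For each arc $e\colon p\to q$ consider the inequality
\begin{equation}\label{arcs}
h_q-h_p+\tau_e\le-x(e),\qquad
\tau_e=\begin{cases}\nu_s+\beta_s&\text{if $e$ is a grazing arc of $s$},\\-\nu_s&\text{if $e$ is the crossing arc of $s$},\\0&\text{otherwise}.\end{cases}
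\end{equation}
With the bounds $0\le\nu_s$, $\nu_s+\beta_s\le\min(x_a,x_d)$ and $0\le h_p\le x_{1,1}$ this is a box system. For given $\nu$ and $\beta\ge0$ it is solvable in $h$ exactly when $(x+\beta\delta,\nu)$ satisfies~\eqref{I1} and~\eqref{I2}, both over $\bZ$ and over $\bR$. In one direction we sum~\eqref{arcs} along a path. In the other we put $h_p=\max_e(h_q+\tau_e+x(e))$ recursively; the bounds on $h_p$ hold because $\tau_e+x(e)\ge0$.

The graph $G$ of this system does not depend on $x$. Its vertices are the unmarked nodes, the arcs and the squares. A proper walk passes a node between an incoming and an outgoing arc. It passes a square between the crossing arc and a grazing arc. It passes an arc between any two of its tail, its head and its square.

Since $H$ is acyclic, a proper closed walk contains a square. Its squares cut it into directed paths of $H$, each of which begins and ends with a crossing or grazing arc. All nodes of these paths are unmarked. Inserting middle elements, we obtain a closed alternating walk. For cycles we need a more precise statement. The \emph{inner nodes} of a path or chain are its nodes other than the two ends.

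\begin{lemma}\label{cycles}
The graph $G$ has a proper cycle if and only if there is an alternating cycle. In this case one can choose the alternating cycle so that each $K_i$ begins and ends with its passages through $s_i$ and $s_{i+1}$, in some order, and the following holds.
\begin{itemize}
\item[$(*)$] No directed path of unmarked nodes, possibly of length zero, leads from the top of some $K_i$ to an inner node of some $K_j$, or from an inner node of some $K_j$ to the bottom of some $K_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Given an alternating cycle, truncate each chain so that it runs from one of its two passages to the other. This gives a proper cycle in $G$.

Conversely, choose a proper cycle $Z$ with the fewest squares. Among these take a shortest one, and among those one with the fewest mixed arcs. Let $\pi_1,\dots,\pi_r$ be the directed paths into which it is cut by its squares. The nodes on $Z$ are the inner nodes of the $\pi_i$.

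We first prove $(*)$ for the $\pi_i$. Let $e$ be the last arc of $\pi_i$ and suppose that an unmarked path leads from its head to an inner node. Follow it in $G$ from $e$ to the next vertex $y$ on $Z$. Either $y$ is an inner node of some $\pi_j$, reached through an incoming arc, or it is the first arc of some $\pi_j$, reached through its tail. From $y$ continue along $Z$, in the direction of $\pi_j$, until $e$ is reached. This closes a proper cycle. It omits the square at which $\pi_j$ begins, contrary to the choice of $Z$. The other half of $(*)$ is symmetric.

It follows that no end of a path $\pi_i$ is an inner node, and that no last node is a first node. Distinct crossing or grazing arcs have distinct heads and distinct tails. So the $\pi_i$ have no nodes in common. It remains to insert the middle elements disjointly, and we need two observations.

First, $Z$ does not contain both $a\to b^+$ and $b^-\to d$ for one square. Otherwise we could replace them by $a\to d$ and $b^-\to b^+$, which are not on $Z$. This would give a disjoint union of proper cycles with the same squares, the same total length and fewer mixed arcs. The same applies with $c$ in place of $b$.

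Second, $Z$ does not contain the crossing arc and both grazing arcs of one square $s$. If $s$ lay on $Z$, one grazing arc would give a chord at $s$. With the part of $Z$ through the crossing arc it would form a shorter proper cycle with no more squares. If $s$ did not lie on $Z$, the three arcs would lie on different paths $\pi_i$ and would cut $Z$ into three parts, each containing a square. A part between the crossing arc and a grazing arc, closed up through $s$, would be a proper cycle with fewer squares.

By the first observation each middle element is needed by at most one grazing or mixed arc of $Z$. If the crossing arc of a square lies on $Z$, then its mixed arcs do not, and by the second observation a middle element remains available for it. So the $\pi_i$ lift to disjoint chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sagbimain}]
Suppose that there is no alternating cycle, so that $G$ has no proper cycle. Let $x$ be reduced with $\Pi(x)\neq\varnothing$. Lemma~\ref{systems}(a) applied to~\eqref{arcs} gives $|B(\Pi(x))|=|\Pi(x)|$. By Corollary~\ref{reduction} the $D_I$ are a sagbi basis.

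Now take an alternating cycle as in Lemma~\ref{cycles}. Put $\varepsilon_i=1$ if $K_i$ grazes $s_i$ and $\varepsilon_i=-1$ if it crosses $s_i$. We will construct $x\in\Gamma$ such that
\begin{equation}\label{witness}
x\pm\delta_{s_i}\notin\Gamma\quad\text{for all }i,\qquad x+\sum_i\varepsilon_i\delta_{s_i}\in\Gamma.
\end{equation}
If $x'$ is the reduced vector in the coset of $x$, this shows that $\Pi(x')$ has a disconnected section. By Lemma~\ref{boxes} and Corollary~\ref{reduction} the $D_I$ are then not a sagbi basis.

Assign rational numbers $t^-_p\le t^+_p$ to all $p\in P$. For marked $p$ let both equal $\rk p$. For $p\in C$ let $t_p^\pm$ be close to $\rk p\pm\frac12$. The covering relations between two consecutive ranks form a path. So we may arrange that, whenever $q$ covers $p$, the difference $t^-_q-t^+_p$ is zero if $p$ and $q$ lie in the same $K_i$ and positive otherwise. Put $x_p=t^+_p-t^-_p$ for $p\in C$ and $x_p=2n-\rk p$ for marked $p$.

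The \emph{slack} of an arc $p\to q$ is $t^-_q-t^+_p$ minus the largest value of $x$ on a middle element of a passage from $p$ to $q$, if there is such a passage. An arc is \emph{tight} if its slack is zero. All slacks are nonnegative, and the tight arcs are those of the $K_i$. The difference between the two sides of~\eqref{chainineq} is at least the total slack of the corresponding path in $H$, with equality when each crossing passage uses a middle element with the larger $x$.

Let $F^+$ be the set of nodes reachable from the tops of the $K_i$ by unmarked paths. Let $F^-$ be the set of nodes from which a bottom is reachable in this way. For each $p\in F^+$ increase $t^+_p$ until some outgoing arc is tight. Then for each $p\in F^-$ decrease $t^-_p$ until some incoming arc is tight. Update the $x_p$ accordingly. By $(*)$, no arc at an inner node of a chain $K_i$ changes its slack. So the only tight arcs at such a node are those of $K_i$. Moreover, each $K_i$ now extends through $F^-$ and $F^+$ to a marked chain $K_i'$ for which~\eqref{chainineq} is an equality, and $K'_i$ contains no inner node of another $K_j$.

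Consider a square $s_i$, crossed in the cycle through $c$, say. The slack of $c^-\to c^+$ is the sum of the slacks of $a\to c^+$ and $c^-\to d$. It is positive because $a$ or $d$ is an inner node. Hence the only tight crossing and grazing arcs of $s_i$ are those of $K_{i-1}$ and $K_i$. Consequently, if a tight path between marked nodes crosses or grazes $s_i$, then it contains all arcs of $K_{i-1}$ or of $K_i$. Adding $\sum_i\varepsilon_i\delta_{s_i}$ changes the sum of $x$ over $K_j$ by $1$ at $s_j$ and by $-1$ at $s_{j+1}$. It therefore preserves every equality in~\eqref{chainineq}.

Finally, multiply $x$ by a large integer so that it is integral and all strict inequalities in~\eqref{chainineq} hold with a margin of at least $r$. Since $x$ is positive on $C$, both $x$ and $x+\sum_i\varepsilon_i\delta_{s_i}$ lie in $\Gamma$. Each of $x\pm\delta_{s_i}$ violates the inequality of $K'_{i-1}$ or of $K'_i$. This proves~\eqref{witness}.
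\end{proof}

\section{Singularities of the degenerations}

Let $\widetilde\Sigma$ be the real cone defined by~\eqref{I1} and~\eqref{I2}. It has full dimension in the space $x_{n,n}=0$. Indeed, all inequalities are strict when $x_p=2n-\rk p$ for marked $p$, $x_p=2\epsilon$ on $C$ and $\nu_s=\epsilon$ for a small $\epsilon>0$. In particular, $\Gamma_\cS$ generates the lattice of all $x\in\bZ^P$ with $x_{n,n}=0$.

\begin{theorem}\label{gorenstein}
If there is no alternating cycle, then $\initial_{<_\cS}R\simeq\bC[\Gamma_\cS]$ is Gorenstein.
\end{theorem}
\begin{proof}
We use the following fact about conic modules, see~\cite[Chapter 6]{BG}. If $\Sigma$ is a pointed rational cone of full dimension and $v$ is a real vector, then the integer points of $v+\Sigma$ span a maximal Cohen--Macaulay module over the semigroup ring of $\Sigma$.

Let $A=\bC[\tG]$, which by Proposition~\ref{lifted} is the semigroup ring of $\widetilde\Sigma$. For $W\subset\cS$ let $A_W\subset A$ be the ideal spanned by the $(x,\nu)$ with $\nu\in\Pi(x)_{\one_W}$. As in the proof of Corollary~\ref{reduction}, the translation $x\mapsto x+\one_W\delta$ identifies these points with the points of $\tG$ having $x_b,x_c\ge1$ for all $s\in W$. The latter are the integer points of $v+\widetilde\Sigma$, where $v=\epsilon\sum_{s\in W}(e_b+e_c)$ and $\epsilon>0$ is small. Indeed, this shift relaxes each inequality~\eqref{I2} by an amount in $[0,1)$. So every $A_W$ is maximal Cohen--Macaulay.

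Let $y_s$ be the Laurent monomial corresponding to the coordinate $\nu_s$. The Koszul differential of the elements $y_s-1$ makes $\bigoplus_WA_W$ a complex of $A$-modules of length $|\cS|$. Its zeroth homology is $A/\mathfrak a$, where $\mathfrak a=\sum_s(y_s-1)A_{\{s\}}$. The component of $A/\mathfrak a$ in degree $x$ has one basis vector for each connected component of $\Pi(x)$. By Theorem~\ref{sagbimain}, Corollary~\ref{reduction} and Lemma~\ref{boxes}, every $\Pi(x)$ is connected. Thus $A/\mathfrak a=\bC[\Gamma_\cS]$ and $\mathfrak a$ has height $|\cS|$.

Multiplication by $u\in A_{\{s\}}$ maps $A_W$ to $A_{W\cup\{s\}}$ for $s\notin W$, and gives the usual null homotopy for $u(y_s-1)$. So $\mathfrak a$ annihilates the homology. Since $\mathfrak a$ has grade $|\cS|$ on every term, the acyclicity lemma (\cite[Section 1.4]{BH}) shows that the complex resolves $A/\mathfrak a$. Hence $A/\mathfrak a$ has depth at least $\dim A-|\cS|$ and is Cohen--Macaulay.

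By~\cite[Theorem 4.4]{St2}, whether a graded Cohen--Macaulay domain is Gorenstein depends only on its Hilbert series. The ring $\bC[\Gamma_\cS]$ has the Hilbert series of the Gorenstein domain $R$.
\end{proof}

\begin{theorem}\label{normal}
Suppose that there is no alternating cycle. Then $\initial_{<_\cS}R$ is normal if and only if there is no closed alternating walk.
\end{theorem}
\begin{proof}
Suppose that there is no closed alternating walk. Then $G$ has no proper closed walk. For an integer point $x$ in the cone spanned by $\Gamma_\cS$ the system~\eqref{arcs} has a real solution with $\beta=0$. By Lemma~\ref{systems}(b) it has an integer one, so $x\in\Gamma_\cS$.

Conversely, let $\Gamma_\cS$ be normal. By Corollary~\ref{reduction}, the generating functions of $\Gamma$ and $\Gamma_\cS$ agree modulo $\bZ^\cS\delta$. Stanley's reciprocity theorem~\cite{St1} obtains the generating function of the interior integer points of a cone from that of all integer points by inverting the variables, up to sign. So the two cones have equally many interior integer points in each coset.

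The point $x$ with $x_p=1$ on $C$ and $x_p=2n-\rk p$ for marked $p$ is interior for $\Gamma$. Hence some $x+\beta\delta$ with $\beta\in\bZ^\cS$ is interior for $\Gamma_\cS$. Its coordinates in $C$ must be positive, which forces $\beta=0$. So $x$ is the projection of an interior point $(x,\nu)$ of $\widetilde\Sigma$. This means that $0<\nu_s<1$ and
\[\sum_{K\text{ grazes }s}\nu_s+\sum_{K\text{ crosses }s}(1-\nu_s)<1\]
for every marked chain $K$. Given a closed alternating walk, extend each of its $r$ chains to a marked chain and add these inequalities. Each $s_i$ contributes $\nu_{s_i}+(1-\nu_{s_i})=1$, and all other summands are positive. We get $r<r$, a contradiction.
\end{proof}

We now construct families with closed walks but no cycles. Let $r\ge2$ and $\min(k,n-k)\ge2r+1$. Let $\cS=\{s_1,\dots,s_r\}$, where $s_t$ has least element $(2t,k+2t-1)$. For $0\le t\le r$ put $o_t=(2t+1,k+2t+1)$. Then $o_{t-1}$ is covered by the elements $a$ and $b^-$ of the neighbourhood of $s_t$, and $o_t$ covers its elements $d$ and $b^+$. Let $C$ consist of the neighbourhoods of the squares and of $o_1,\dots,o_{r-1}$.

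\begin{theorem}\label{branches}
For these $C$ and $\cS$ the $D_I$ form a sagbi basis. The resulting toric degeneration of $\Gr(k,n)$ has an open subset isomorphic to the product of a torus and
\[\Spec\bC[w_1^{\pm1},\dots,w_r^{\pm1},u_1,\dots,u_r,v]/(u_1^2-w_1v,\dots,u_r^2-w_rv).\]
After an \'etale cover this subset becomes the product of a torus and the union of $2^{r-1}$ lines $\{u_1^2=\dots=u_r^2\}\subset\bC^r$.
\end{theorem}
\begin{proof}
For $0<t<r$ the element $o_t$ is the only element of $C$ of its rank. An alternating cycle would have squares on both sides of some $o_t$. At least two of its chains would then contain $o_t$, which is impossible. So Theorem~\ref{sagbimain} applies.

The degeneration of the Grassmannian is $\Proj\bC[\Gamma']$, where $\Gamma'=\bigcup_m\Gamma_\cS[m\om_k]$. The poset $P$ consists of the rectangle $Q=\{i\le k<j\}$, which contains all squares in $\cS$, and the two triangles $\{j\le k\}$ and $\{i>k\}$. We have $\Gamma'=\Gamma_\cS\cap\Lambda$, where $\Lambda$ is the lattice of vectors that vanish on $C\setminus Q$ and on the second triangle and take a constant value $m$ on the marked elements of the first. Its coordinates are $m$ and the $x_p$ with $p\in Q$. The inequalities of marked chains lying in one triangle vanish identically on $\Lambda$, and we ignore them.

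Define $x^*\in\Lambda$ as follows. Put $m=8n$ and $x^*_p=m-4\rk p$ for marked $p\in Q$, and then subtract $2$ at $o_0$ and add $2$ at $o_r$. On $C\cap Q$ let $x^*$ equal $3$ at each $b$, $2$ at each $c$, $1$ at each $c^\pm$ and $4$ elsewhere. Put $\nu^*_s=1$ for all $s$. Then all inequalities in~\eqref{I1} that do not vanish identically on $\Lambda$ are strict.

In~\eqref{I2} a crossing passage and the passage $b^-,b,b^+$ contribute $12$. Every other passage contributes less, and any remaining unmarked element contributes at most $4$. So for a chain with $l$ unmarked elements the left-hand side is at most $4l$. The right-hand side exceeds $4l$ unless the chain goes from $o_0$ to $o_r$, in which case it equals $4l$. Thus $(x^*,\nu^*)\in\tG$. Equality holds exactly for the chains from $o_0$ to $o_r$ that either cross each square or graze it at $b$.

Consequently, $x\in\Lambda$ lies in $\Gamma'+\bZ x^*$ if and only if some $\nu\in\bZ^\cS$ satisfies the inequalities of these chains, that is,
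\[\sum_{s\in\cS}\max(x_{b^-}+x_b+x_{b^+}+\nu_s,\ x_a+x_b+x_c+x_d-\nu_s)\le D(x),\]
where $D(x)=x_{o_0}-x_{o_1}-\dots-x_{o_r}$. Let $L_t(x)$ be the sum of the two arguments of the maximum for $s=s_t$. It does not depend on $\nu$. Minimizing over $\nu$, we obtain
\[\Gamma'+\bZ x^*=\Big\{x\in\Lambda:\sum_{t=1}^r\lceil L_t(x)/2\rceil\le D(x)\Big\}.\]

The functions $m,D,L_1,\dots,L_r$ are part of a basis of the dual lattice, as one sees from the coefficients of $x_{o_0}$ and of the $x_{b^-}$. So the chart of $\Proj\bC[\Gamma']$ given by $x^*$ is the product of a torus and the affine toric variety of the semigroup $\sum_t\lceil L_t/2\rceil\le D$ in $\bZ^{r+1}$. Let $u_t$, $w_t$ and $v$ be the monomials with $(L,D)$ equal to $(e_t,1)$, $(2e_t,1)$ and $(0,1)$. Each element of this semigroup is uniquely a product of a squarefree monomial in the $u_t$, a Laurent monomial in the $w_t$ and a nonnegative power of $v$. This gives the stated presentation. For the last claim adjoin square roots of the $w_t$ and rescale the $u_t$.
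\end{proof}

\begin{cor}
The toric ideal of this degeneration of $\Gr(k,n)$ has no squarefree initial ideal and no quadratic Gr\"obner basis. Its polytope is not mutation equivalent to the Gelfand--Tsetlin polytope of weight $\om_k$.
\end{cor}
\begin{proof}
A squarefree initial ideal would imply normality (\cite[Proposition 13.15]{Stu}). The generators of $\Gamma'$ are distinct $0/1$-vectors, so the square of a variable occurs in no binomial of the ideal. A quadratic initial ideal would therefore be squarefree. Finally, since $\Gamma'$ is not normal, the $m$th dilation of the polytope has more than $\dim V_{m\om_k}$ integer points for some $m$. Mutations in the sense of~\cite{CMZ} preserve the Ehrhart polynomial.
\end{proof}

\section{Monomial bases in representations}

Let $v_\la\in V_\la$ be a highest weight vector and let $f_{i,j}$, $i<j$, be the negative root vectors. For $y\in\bZ_{\ge0}^P$ put $f^y=\prod_{i<j}f_{i,j}^{y_{i,j}}$, with the pairs $(i,j)$ increasing lexicographically from left to right. We use the following result of~\cite[Section 1.2]{M}. Suppose that the $D_I$ are a sagbi basis for $<$ and that their initial terms involve only the $z_{i,j}$ with $i\le j$. Then the vectors $f^yv_\la$ with $\prod z_{i,j}^{y_{i,j}}\in\initial_<R[\la]$ form a basis in $V_\la$.

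The sets of labels in the rows of $P$ are nested, so there is a permutation $\tau$ of $[1,n]$ that maps the labels in row $i$ onto $[i,n]$ for every $i$. Let $\xi$ be the unimodular operator on $\bZ^P$ obtained by applying $\theta^{-1}$ and then sending $e_{i,j}$ to $e_{i,\tau(\kappa(i,j))}$. Put $E_\la=\xi(\Gamma_\cS[\la])$.

\begin{theorem}\label{bases}
Suppose that there is no alternating cycle. Then $\{f^yv_\la\}_{y\in E_\la}$ is a basis in $V_\la$ and $E_\la+E_\mu=E_{\la+\mu}$ for all integral dominant $\la$ and $\mu$. Every $E_\la$ is the set of integer points of its convex hull if and only if there is no closed alternating walk.
\end{theorem}
\begin{proof}
The algebra $R$ is preserved by permutations of the matrix columns. Transporting $<_\cS$ by $\tau$ gives an order to which the quoted result applies, by Theorem~\ref{sagbimain} and Proposition~\ref{initialterms}. The exponents of its initial monomials in degree $\la$ form $E_\la$. The Minkowski sum property holds because $\Gamma_\cS$ is generated in fundamental weights. For the same reason, the convex hull of $\Gamma_\cS[\la]$ is the slice of weight $\la$ of the cone spanned by $\Gamma_\cS$. So the last claim is Theorem~\ref{normal}.
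\end{proof}

For $\cS=\varnothing$ these are the bases of~\cite{M}, which include the FFLV bases of~\cite{FFL}. For the families in Theorem~\ref{branches} the sets $E_{m\om_k}$ are obtained by adding $m$ copies of $E_{\om_k}$ in the same way, but some of them omit integer points of their convex hulls.

\end{document}
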